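\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ii}{{\mathcal I}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[The symmetric Strassen conjecture in fixed dimension]{The symmetric Strassen conjecture in a fixed number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Waring rank is not additive for forms in two disjoint sets of $85$ variables, in every degree $d\geq 17000$, and that the loss grows at least linearly with $d$. Thus the symmetric Strassen conjecture fails even when the degree is arbitrarily large with respect to the number of variables. We also prove the conjecture when one form has at most three variables, the other has any number of variables, and the two ranks add up to at most $d^{3/2}-2d$.
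\end{abstract}

\maketitle

\section{Introduction}

In 1973 Strassen conjectured that computing two independent bilinear maps together costs as much as computing them one at a time, see \cite{St}. In other words, tensor rank should be additive on direct sums. This was disproved by Shitov in \cite{Sh1}.

We consider the same question for symmetric tensors, that is, for forms. The {\em Waring rank} $\rk(F)$ of a form $F$ of degree $d$ is the least $r$ such that $F=H_1^d+\dots+H_r^d$ for linear forms $H_i$. The symmetric Strassen Additivity Conjecture, as formulated by Carlini, Catalisano and Chiantini in \cite{CCC}, reads as follows.

\begin{conj*}[SAC]
For all non-zero forms $F\in\CC[x_0,\ldots,x_n]$ and $G\in\CC[y_0,\ldots,y_m]$ of the same degree $d>1$, one has $\rk(F+G)=\rk(F)+\rk(G)$.
\end{conj*}

The main theorem of \cite{CCC} proves SAC when $n=0$, or $m=0$, or $n=m=1$. Additivity is also known for monomials \cite{CCG} and for several classes of forms whose rank attains a suitable lower bound, see \cite{Woo,CCCGW,Te,CCO}. Recently Li proved it for two cubics in at most four variables each \cite{Li2}, and when $G$ is binary and the Waring rank of $F$ equals its tensor rank \cite{Li1}. On the negative side, Shitov's preprint \cite{Sh2} reports counterexamples, see the account for tensors of order three in \cite{Li2}.

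The theorem of \cite{CCC} restricts the number of variables and holds in all degrees. To our knowledge, it was open whether a statement of this kind holds for all $n$ and $m$, at least once $d$ is large with respect to them. We show that it does not. We also extend the one-variable case of \cite{CCC} to three variables, under a bound on the ranks.

\begin{thm}\label{mainthm}
Consider non-zero degree $d$ forms $F\in\CC[x_0,\ldots,x_n]$ and $G\in\CC[y_0,\ldots,y_m]$.
\begin{enumerate}
\item[(i)] SAC fails for all $n,m\geq 84$ and all $d\geq 17000$. More precisely, there exist $F$ and $G$ such that
$$\rk(F)+\rk(G)-\rk(F+G)>d-17000.$$
\item[(ii)] If $m\leq 2$, $n$ is arbitrary and $\rk(F)+\rk(G)\leq d^{3/2}-2d$, then
$$\rk(F+G)=\rk(F)+\rk(G).$$
\end{enumerate}
\end{thm}

The forms in (i) have rank $92d+O(1)$, while their sum has rank less than $183d$. For large $d$ they satisfy the bound on the ranks in (ii), so the hypothesis on $m$ in (ii) cannot be dropped. We do not determine the least number of variables in which SAC fails, and we make no claim that the constants $84$ and $17000$ are optimal.

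As in \cite{BaBe,CCC}, we study decompositions through the Hilbert functions of finite sets, using the structure theorem of \cite{BGM}. For (i), this reduces the problem to finding two zero-dimensional schemes in skew linear spaces, neither of which lies on a reduced curve of degree $91$, and whose union lies on a curve of degree $183$. Bounding the rank by evaluation along a curve is an idea of D.~V. and G.~V. Chudnovsky \cite{CC}. For the lower bound we pass to the Gale transform, see \cite{EP}, and we count parameters on a rational cuspidal curve, in the spirit of \cite{EH}.

\section{Preliminaries}

This section fixes the notation and collects the tools used later.

\begin{nota}
We regard a form $F$ of degree $d$ as a polynomial function on a vector space $U$, so that a linear form $H\neq0$ gives a point $[H]\in\PP(U^*)$. The elements of $\Sym^kU$ define hypersurfaces of $\PP(U^*)$, and we call them {\em equations} of degree $k$. By polarization, $F$ is a linear functional on $\Sym^dU$, and $H^d$ is the evaluation at $H$. We say that $F$ is {\em apolar} to a subscheme $S\subset\PP(U^*)$ if it kills the equations of $S$ of degree $d$. We write $h_S$ for the Hilbert function of $S$.
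\end{nota}

\begin{rem}\label{span}
If $F$ is apolar to a reduced scheme $S$, then $\rk(F)\leq h_S(d)$. Indeed, the evaluations at the points of $S$ span the dual of $(\Sym U/I_S)_d$. Note also that adding unused variables does not change the rank of a form.
\end{rem}

\begin{rem}\label{curves}
A {\em curve} is a reduced projective scheme of pure dimension one, possibly reducible. We use the following standard facts.
\begin{itemize}
\item A connected curve $B$ in projective space has $h^0\oo_B(1)\leq\deg B+1$, as one sees by cutting with a hyperplane.
\item (Clifford's theorem, see \cite{EKS}.) If $M$ is a line bundle on an irreducible curve, with $h^0M>0$ and $h^1M>0$, then $h^0M\leq\frac12\deg M+1$.
\item The local sections of the dualizing sheaf $\omega_B$ at a point $p$ are the meromorphic differentials $\eta$ such that $\Res(a\eta)=0$ for all $a\in\oo_{B,p}$. Here $\Res$ is the sum of the residues on the branches at $p$.
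\end{itemize}
\end{rem}

\begin{lem}\label{conductor}
Let $A$ be the complete local ring of a curve at a point, and let $\tilde A$ be its normalization. Every ideal $J\subset A$ of finite colength contains an $\tilde A$-module $J'$ with $\dim J/J'\leq\dim\tilde A/A$.
\end{lem}
\begin{proof}
We take orthogonals for the residue pairing between meromorphic functions and differentials. On fractional ideals this is a duality, which reverses inclusions and preserves codimensions. A general $\eta\in J^\perp$ has the least possible order on each branch. Hence $A\eta\subset J^\perp\subset\tilde A\eta$, and we may take $J'=(\tilde A\eta)^\perp$.
\end{proof}

The next statement combines Macaulay's growth bound with \cite[Lemma 1.4, Proposition 1.6 and Theorem 3.6]{BGM}, see also \cite{Mi}.

\begin{thm}\label{bgm}
Let $Z$ be a finite set of points in projective space, and set $b_k=h_Z(k)-h_Z(k-1)$. Assume that $k\geq1$ and $b_k\leq k$. Then $b_{k+1}\leq b_k$. If equality holds, the equations of $Z$ of degree at most $k$ generate a saturated $k$-regular ideal. It defines a scheme of dimension one and degree $b_k$ if $b_k>0$, and it defines $Z$ if $b_k=0$.
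\end{thm}

\begin{lem}\label{lowdeg}
Let $\delta\geq1$ and $d\geq2\delta$ be integers, and let $Z$ be a non-empty set of fewer than $\delta(d-\delta)$ points. Then, for some $1\leq k\leq d-2$, the equations of $Z$ of degree at most $k$ generate the ideal of a reduced scheme $V$, and this ideal is $k$-regular. The scheme $V$ is the disjoint union of a finite set and of a possibly empty curve $C$, with $\deg C\leq\min\{k,\delta-1\}$.
\end{lem}
\begin{proof}
We claim that $b_k=b_{k+1}\leq\min\{k,\delta-1\}$ for some $1\leq k\leq d-2$. If not, as soon as $b_k\leq\min\{k,\delta-1\}$, the sequence $b_k,\dots,b_{d-1}$ is strictly decreasing, so that $b_k\geq d-1-k$. We get the contradiction
$$|Z|\geq\sum_{k=0}^{d-2}\min\{k+1,\delta,d-1-k\}=\delta(d-\delta).$$

Let $V$ be the scheme given by Theorem \ref{bgm} for this $k$. We recall why it is reduced. Let $\mathcal K$ be the nilradical of $\oo_V$. By regularity, a section of $\mathcal K(k)$ comes from an equation of degree $k$. This equation vanishes on $Z$, hence on $V$. Thus $H^0\mathcal K(k)=0$, and in particular $\mathcal K$ has no non-zero subsheaf of finite length. The one-dimensional part $C$ of $V_{\rm red}$ is cut out, at its smooth points, by cones of degree $\deg C\leq k$. If $V$ were non-reduced along a component of $C$, one of these cones would give a non-zero section of $\mathcal K(k)$, extended by zero at the isolated points. Hence $\mathcal K=0$.
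\end{proof}

\section{Three variables}

We first treat the case in which $G$ has at most three variables. Here we can describe all the minimal decompositions.

\begin{prop}\label{three}
Let $m\leq2$ and $\rk(F)+\rk(G)\leq d^{3/2}-2d$. In a minimal decomposition of $F+G$, each linear form involves only the $x_i$ or only the $y_j$. In particular, $\rk(F+G)=\rk(F)+\rk(G)$.
\end{prop}
\begin{proof}
Suppose that some linear form involves both sets of variables. As in \cite{CCC}, we move the terms involving only one set to the left-hand side. We get a minimal decomposition
$$\Phi=F'(x)+G'(y)=H_1^d+\dots+H_r^d,\qquad r\geq1,$$
in which every $H_i$ involves both sets. We have $G'\neq0$. Otherwise, substituting suitable linear forms in the $x_i$ for the $y_j$ would kill $H_1$ without changing $\Phi$.

View $F'$ and $G'$ as functions on $U$ and $T$. In $\PP((U\oplus T)^*)$, the set $Z=\{[H_1],\dots,[H_r]\}$ is disjoint from the skew spaces $\Lambda_F=\PP(U^*)$ and $\Lambda_G=\PP(T^*)$. The functional $\Phi$ kills the degree $d$ part of the ideal generated by $UT$. Fix general $u\in U$ and $w\in T$.

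The hypothesis gives $d\geq6$ and $r<(\sqrt d-1)(d-\sqrt d)$. So the least positive integer $\delta$ with $r<\delta(d-\delta)$ is at most $\sqrt d$. Take $k$, $V$, $C$ as in Lemma \ref{lowdeg}, and let $c=\deg C$. By the minimality of $\delta$,
\begin{equation}\label{rc}
r\geq c(d-c)\qquad\text{and}\qquad(c+1)^2\leq d.
\end{equation}

If $V$ had an isolated point $P$, regularity would give an equation $f$ of degree $k$ vanishing on $V\setminus\{P\}$ and not at $P$. Since $f\notin I_V$, we would have $P\in Z$, and then $\Phi(u^{d-1-k}wf)\neq0$. This is impossible, so $V=C$ and $c\geq1$. Every component of $C$ contains a point of $Z$. Otherwise a general cone over the other components would be an equation of $Z$, of degree less than $k$, not vanishing on $C$. Hence no component lies in $\Lambda_F$ or in $\Lambda_G$, and $K=C\cap\{uw=0\}$ is a finite scheme of length $2c\leq d-2$.

Since $H^1\ii_C(d-2)=0$, an equation of $K$ of degree $d$ is a multiple of $uw$ modulo $I_C$. Thus $\Phi$ is apolar to $K$. As $K$ imposes independent conditions in degree $d-2$, we may view $\Phi$ as a functional on $H^0\oo_K(d)$ which kills $UT\cdot H^0\oo_K(d-2)$. So $\Phi$ is the sum of a form apolar to $C\cap\Lambda_F$ and of a form apolar to $Y=C\cap\Lambda_G$. These forms must be $F'$ and $G'$. Let $\ell\geq1$ be the length of $Y$.

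The form $F'$ is apolar to the projection of $C$ from $\Lambda_G$. On the normalization of $C$, which has at most $c$ components, the base divisor of $U$ has degree at least $\ell$. So the projection is given by a base point free system of degree at most $c-\ell$, and Remark \ref{span} yields
$$\rk(F')\leq(c-\ell)d+c.$$
We also have
$$\rk(G')\leq(\ell-1)d+1.$$
This is clear if $\ell=1$. If $\ell\geq2$, by Remark \ref{span} it suffices to find a plane curve of degree at most $\ell-1$ containing $Y$. If $Y$ lies on a line, we take that line. If not, $\Lambda_G$ is a plane and the ideal of $Y$ is $(\ell-1)$-regular, so a general equation of $Y$ of degree $\ell-1$ in this plane is reduced, by Bertini's theorem.

Adding up and using \eqref{rc}, we find the contradiction
$$r\leq\rk(F')+\rk(G')\leq cd-d+c+1<c(d-c)\leq r.\qedhere$$
\end{proof}

\section{SAC and a curve with two cusps}

We now construct the forms of Theorem \ref{mainthm}(i).

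\begin{nota}
Fix two points $p,q\in\PP^1$. Choose general local parameters $s_p,s_q$ and general local generators $e_p,e_q$ of $\oo_{\PP^1}(13)$ at these points. Let $C$ be the rational curve with normalization $\PP^1$ which is smooth away from $p$ and $q$, and whose complete local rings there are
$$\CC[[s_p^2,s_p^9]]\qquad\text{and}\qquad\CC[[s_q^2,s_q^9]].$$
It is Gorenstein, of arithmetic genus $8$. Let $N$ be the line bundle of degree $13$ on $C$ which is generated by $e_p$ and $e_q$ at the singular points and agrees with $\oo_{\PP^1}(13)$ elsewhere. Thus $H^0N$ is a space of binary forms of degree $13$.

The orders of these forms at $p$ and $q$ lie in the semigroup
$$\Gamma=\{0,2,4,6,8,9,10,11,\dots\}.$$
For $\alpha\in\Gamma$, let $\gamma(\alpha)$ be the number of elements of $\{1,3,5,7\}$ greater than $\alpha$. Note that $\alpha+\gamma(\alpha)\geq4$.
\end{nota}

\begin{rem}\label{kleiman}
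The changes of local parameter and of local generator at $p$ act on the $7$-jets of sections through a connected algebraic group. The jets of germs of a given order $\alpha$ form one orbit. So do the jets of pairs of germs of given orders $\alpha_0<\alpha_1$, since every such pair can be written as $(s^{\alpha_0}e,s^{\alpha_1}e)$. For orders in $\Gamma$, being local sections of $N$ is a condition of codimension $\gamma(\alpha)$ in the first orbit, and $\gamma(\alpha_0)+\gamma(\alpha_1)$ in the second. The same holds, independently, at $q$.

By Kleiman's theorem \cite{Kl}, under a morphism to a homogeneous space, the preimage of a general translate of a subvariety is empty or has the expected codimension. Thus, in a fixed family of binary forms with orders $\alpha$ at $p$ and $\beta$ at $q$, lying in $H^0N$ imposes $\gamma(\alpha)+\gamma(\beta)$ conditions. In a fixed family of pencils with orders $\alpha_0<\alpha_1$ at $p$ and $\beta_0<\beta_1$ at $q$, it imposes
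$$\gamma(\alpha_0)+\gamma(\alpha_1)+\gamma(\beta_0)+\gamma(\beta_1)$$
conditions. We will apply this to finitely many families.
\end{rem}

\begin{lem}\label{orders}
We have $h^0N=6$ and $h^1N=0$. The orders of the non-zero sections of $N$, at $p$ as well as at $q$, are $0,2,4,6,8,9$.
\end{lem}
\begin{proof}
Up to scalars, the sections with orders $\alpha$ and $\beta$ depend on at most
$$13-\alpha-\beta-\gamma(\alpha)-\gamma(\beta)\leq9-\alpha$$
parameters. Hence $\alpha\leq9$, and likewise $\beta\leq9$. Only six orders are left, while $h^0N-h^1N=6$ by Riemann--Roch.
\end{proof}

\begin{lem}\label{nosextic}
If $w_1,w_2,w_3\in H^0N$ are linearly independent and $P$ is a non-zero ternary sextic, then $P(w_1,w_2,w_3)\neq0$.
\end{lem}
\begin{proof}
Otherwise the net spanned by the $w_i$ maps $\PP^1$ onto a plane curve of degree $k$, with $2\leq k\leq6$. The map factors through the normalization of this curve, by a cover $\varphi:\PP^1\to\PP^1$ of some degree $e$. A general pencil in the net consists of a base divisor $B$ of degree $13-ek$ and of the pull-back by $\varphi$ of a base point free pencil $\psi$ of degree $k$. So $H^0N$ contains a two-dimensional family of pencils of this kind. We fix $e$, $k$ and the orders $\alpha_0<\alpha_1$, $\beta_0<\beta_1$ of the pencil at $p$, $q$, and we show that the dimension is at most one.

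The divisor $B$ depends on $13-ek-\alpha_0-\beta_0$ parameters. Base point free pencils of degree $k$ with ramification indices $a$ and $a'$ at two given points depend on $2k-2-(a-1)-(a'-1)$ parameters, since they lie in the intersection of two opposite Schubert varieties. The analogous count holds for one point.

\smallskip
\noindent{\bf Case 1}: $e=1$. The ramification indices are $\alpha_1-\alpha_0$ and $\beta_1-\beta_0$. By Remark \ref{kleiman}, the dimension is at most
$$11+k-\big(\alpha_1-1+\gamma(\alpha_0)+\gamma(\alpha_1)\big)-\big(\beta_1-1+\gamma(\beta_0)+\gamma(\beta_1)\big).$$
Each bracket is at least $8$. This is clear if $\alpha_0\geq8$. If $\alpha_0=2i\leq6$, then $\gamma(\alpha_0)=4-i$ and $\alpha_1+\gamma(\alpha_1)\geq5+i$. So the dimension is at most $k-5\leq1$.

\smallskip
\noindent{\bf Case 2}: $e\geq2$. Let $a$ and $b$ be the ramification indices of $\varphi$ at $p$ and of $\psi$ at $\varphi(p)$, so that $ab=\alpha_1-\alpha_0$. The composition depends on at most $(2e-2)+(2k-2)-(a+b-2)$ parameters. By Remark \ref{kleiman}, the dimension is at most
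$$13-(e-2)(k-2)-\big(\alpha_0+\gamma(\alpha_0)+\gamma(\alpha_1)+a+b-2\big)-\big(\beta_0+\gamma(\beta_0)\big).$$
The last bracket is at least $4$. We claim that the previous one is at least $8$. Again we may assume $\alpha_0=2i\leq6$. Put $j=4-\gamma(\alpha_1)$. Then $1\leq j-i\leq4$ and $ab\geq2(j-i)$, which forces $a+b-2\geq j-i$. The bracket is therefore at least $(4+i)+(4-j)+(j-i)=8$, and the dimension is at most one.
\end{proof}

\begin{nota}\label{forms}
Let $X,Y\subset C$ be the Cartier divisors of degree $91$, supported at $p$ and $q$, with local equations $s_p^{91}$ and $s_q^{91}$. We set
$$L=\omega_C\otimes N^{-1}(X+Y),\qquad U=H^0L(-Y),\qquad T=H^0L(-X).$$
The bundle $L$ has degree $183$, and $\dim U=\dim T=85$ by Riemann--Roch. By Lemma \ref{orders}, $U\cap T=(H^1N)^*=0$.

Let $R=H^0\oo_X$. After trivializing $L$ and $N$ near $p$, restriction identifies $U$ and $W=H^0N$ with subspaces of $R$. The residue on $(L\otimes N)|_X=\omega_C(X)|_X$ is a functional $\lambda:R\to\CC$, and the pairing $(a,b)\mapsto\lambda(ab)$ is non-degenerate. The residue theorem gives $\lambda(UW)=0$. Since $85+6=91$, the spaces $U$ and $W$ are orthogonal complements in $R$.

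Let $\lambda'$ be the analogous functional on $H^0\oo_Y$. We define two forms of degree $d$, in $85$ variables each, by
$$F(a)=\lambda(a^d)\quad(a\in U),\qquad\qquad G(b)=\lambda'(b^d)\quad(b\in T).$$
\end{nota}

\begin{prop}\label{upper}
We have $\rk(F+G)\leq183d-7$ and $\rk(F),\rk(G)\leq92d-7$.
\end{prop}
\begin{proof}
The space $H^0L^d$ has dimension $183d-7$, and its dual is spanned by evaluations at points of $C$. So the functional $\sigma\mapsto\lambda(\sigma|_X)+\lambda'(\sigma|_Y)$ is a linear combination of at most $183d-7$ evaluations. Apply it to $\sigma=(a+b)^d$, with $a\in U$ and $b\in T$. Since $a$ vanishes on $Y$ and $b$ vanishes on $X$, its value is $F(a)+G(b)$. Each evaluation gives the $d$-th power of a linear form in $(a,b)$, and the first bound follows. For the other two we use $L(-Y)$ and $L(-X)$ in place of $L$.
\end{proof}

For $a\in R$, let $v(a)$ be the minimum of $91$ and of the order in $s_p$ of a lift of $a$. We call it the {\em value} of $a$. It lies in $\Gamma$, and $v(ab)=\min\{v(a)+v(b),91\}$.

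\begin{lem}\label{values}
The elements of $U$ of value greater than $12$ form a subspace of dimension $76$. Moreover, $U$ contains a unit of $R$, and $U^j=R$ for all $j\geq2$.
\end{lem}
\begin{proof}
The ideal $R'=\{a:v(a)>12\}$ has codimension $9$ in $R$. An element orthogonal to $U+R'$ lies in $W$ and annihilates $s_p^{13}$. It is zero, because non-zero elements of $W$ have value at most $9$. So $U+R'=R$. This proves the first claim, and it shows that $U$ has elements of values $0$ and $10$.

If $a\neq0$ is orthogonal to $U^2$, then $aU\subset W$. Using the element of value $0$ we get $v(a)\leq9$. Using the other one we find an element of $W$ of value between $10$ and $19$, which is impossible. Hence $U^2=R$, and the rest follows.
\end{proof}

In particular, $U$ embeds $X$ in $\PP(U^*)=\PP^{84}$, and no hyperplane contains $X$.

\section{Forms in 85 variables}

The aim of this section is to bound from below the ranks of the forms of Notation \ref{forms}. The main point is that no curve of degree at most $91$ contains $X$. We argue by contradiction.

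\begin{nota}
We assume that $D\subset\PP^{84}$ is a curve containing $X$, with $\deg D\leq91$. We still write $p$ for the support of $X$. We may assume that all the components of $D$ pass through $p$, so that every union of components is connected. For such a union $B$, possibly empty, let $U_B\subset U$ be the space of linear equations of $B$. By Remark \ref{curves},
\begin{equation}\label{UB}
\dim U_B\geq84-\deg B.
\end{equation}
Let $A$ be the complete local ring of $D$ at $p$, and let $\pi:A\to R$ be the natural surjection. For $a\in A$ we write $v(a)=v(\pi(a))$. Dividing by a fixed element of $U$ of value $0$, we map $U$ into $A$. This does not change the values.
\end{nota}

We first single out one component of $D$, and then one branch of it.

\begin{lem}\label{component}
There is a component $E$ of $D$ such that $\dim U_E\leq12$ and all the elements of $U_E$ have value at least $79$. Moreover,
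$$h^0\oo_E(1)=\deg E+1-p_a(E).$$
\end{lem}
\begin{proof}
Call a union of components $B$ {\em small} if $U_B$ contains an element of value at most $12$. If $B$ and $B'$ are complementary, then $U_B\cap U_{B'}=0$, and \eqref{UB} gives $\dim(U_B+U_{B'})\geq168-91=77$. By Lemma \ref{values}, one of $B$ and $B'$ is small. On the other hand, $D$ is not covered by three small unions, because a product of three elements of value at most $12$ is not zero in $R$.

The empty union is small. Let $B$ be a maximal small union, and let $E\neq\emptyset$ be its complement. Suppose that $E$ splits into two non-empty unions $B_1$ and $B_2$. Then $B\cup B_1$ and $B\cup B_2$ are not small, so $B_2$ and $B_1$ are small, which is impossible. Thus $E$ is irreducible.

Take $g\in U_B$ with $v(g)\leq12$. Then $gU_E=0$ in $R$. The annihilator of $g$ has dimension $\dim R/gR\leq12$, and its elements have value at least $79$. Finally, $h^0\oo_E(1)\geq73$ and $\deg E\leq91$, so $h^1\oo_E(1)=0$ by Clifford's theorem.
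\end{proof}

From now on, $B$ is the union of the components of $D$ other than $E$.

\begin{lem}\label{branch}
There is a branch of $E$ at $p$, with normalization $\CC[[t]]$ and order function $\ord$, with the following properties.
\begin{enumerate}
\item[(a)] Some $g\in A$, with $v(g)\leq12$, vanishes on all the other branches of $D$ and satisfies $g\,\CC[[t]]\subset A$.
\item[(b)] For all $a\in A$ we have $\min\{v(a),67\}=\min\{\ord a,67\}$.
\item[(c)] If $a\in A$ and $\ord a\geq79$, then $v(a)\geq79$.
\end{enumerate}
In particular, $p_a(E)\geq4$.
\end{lem}
\begin{proof}
The ideal of $B$ in $A$ maps isomorphically onto an ideal $J$ of finite colength in the complete local ring of $E$. Take $J'\subset J$ as in Lemma \ref{conductor}, so that $\dim J/J'\leq p_a(E)$, and view $J'$ as an ideal of $A$. Let $U'$ be the space of elements of $U_B$ which lie in $J'$. By \eqref{UB} and Lemma \ref{component},
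$$\dim U'+\dim U_E\geq\big(84-\deg B-p_a(E)\big)+\big(84-\deg E+p_a(E)\big)\geq77.$$
So $U'\oplus U_E$ contains an element of value at most $12$. As the values on $U_E$ are at least $79$, the same is true of $U'$, hence of $J'$. Being a module over the normalization, $J'$ is a direct sum of ideals of $A$, one for each branch of $E$. One summand contains an element of value at most $12$. We choose that branch, and an element $g$ of least value $\mu\leq12$ in that summand. This gives (a).

For $x\in\CC[[t]]$, set $\nu(x)=\min\{v(gx)-\mu,67\}$. This is non-negative, by the choice of $g$. Since $(gx)(gy)=g\cdot(gxy)$ in $A$ and $91-2\mu\geq67$, we have
$$\nu(xy)=\min\{\nu(x)+\nu(y),67\}.$$
Thus $\nu$ vanishes on units, and $\nu(x)=\min\{\nu(t)\ord x,67\}$ for $x\neq0$, while $\nu(0)=67$. If $x$ is the restriction to the branch of $a\in A$, then $gx=ga$, so that $\nu(x)=\min\{v(a),67\}$. Choose $z_2,z_9\in A$ of values $2$ and $9$. We see that $\nu(t)$ divides both $2$ and $9$. Hence $\nu(t)=1$, and (b) follows.

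The element $z=z_2^{35}z_9$ has order and value $79$. If $\ord a\geq79$, then $ga=z\cdot(gx)$ for some $x\in\CC[[t]]$. Since $79+\mu\leq91$, we get $v(ga)\geq79+\mu$, which gives (c).

By (b), no element of $A$ has order $1$, $3$, $5$ or $7$. Hence $p_a(E)\geq4$.
\end{proof}

Next we show that a subspace of $W$ is closely approximated, along this branch, by a linear system of low degree on $E$.

\begin{lem}\label{gale}
There are a subspace $W'\subset W$ of dimension $r\geq3$, an injective linear map $w\mapsto\eta_w$ from $W'$ to the rational sections of $\omega_D(-1)$ over $E$, and a non-zero meromorphic germ $\theta$ of the same sheaf on the chosen branch, such that:
\begin{enumerate}
\item[(a)] if $w\in W'$ and $a\in A$ satisfy $\pi(a)=w$, then $\eta_w/\theta\equiv a$ modulo $t^{79}\CC[[t]]$;
\item[(b)] the moving part of the linear system defined by the $\eta_w$ on the normalization of $E$ has degree at most $2r$.
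\end{enumerate}
\end{lem}
\begin{proof}
Using Riemann--Roch, we set
$$\Delta=\deg D+1-h^0\oo_D(1)=h^0\omega_D-h^0\omega_D(-1).$$
A section of $\oo_D(1)$ vanishing on $E$ is determined by its restriction to $B$, which vanishes at $p$. Hence $h^0\oo_D(1)\leq h^0\oo_E(1)+\deg B$. By the two previous lemmas, $\Delta\geq p_a(E)\geq4$.

Let $\ii_X$ be the ideal sheaf of $X$ in $D$, and let $S=\Hom(\ii_X(1),\omega_D)$. The elements of $S$ are rational sections of $\omega_D(-1)$, regular away from $p$. Serre duality gives the exact sequence
$$0\to H^0\omega_D(-1)\to S\to R^*\to(H^0\oo_D(1))^*,$$
where we identify $H^0\oo_X(1)$ with $R$, and $\eta\in S$ goes to $\sigma\mapsto\Res(\sigma\eta)$. This functional kills $U$, so it equals $\sigma\mapsto\lambda(w\sigma)$ for a unique $w\in W$. Let $W'$ be the image of the resulting map $S\to W$. Then
\begin{equation}\label{rDelta}
6\geq r=\dim W'\geq91-h^0\oo_D(1)\geq\Delta-1\geq3.
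\end{equation}

We claim that every section of $\omega_D(-1)$ vanishes on $E$. Let $K_0$ and $K_1$ be the restrictions of $H^0\omega_D$ and $H^0\omega_D(-1)$ to the generic point of $E$. The multiplication $(U/U_E)\times K_1\to K_0$ has no zero divisors, and $\dim U/U_E\geq73$. If $K_1\neq0$, Hopf's lemma gives $\dim K_0\geq\dim K_1+72$. Multiplication by a general element of $U$ embeds the kernel of the second restriction in the kernel of the first. Thus $\Delta\geq72$, against \eqref{rDelta}. This proves the claim. Hence the restriction to $E$ of $\eta\in S$ depends only on its image $w$, and we call it $\eta_w$.

To prove (a), choose a meromorphic germ $\theta$ of $\omega_D(-1)$ at $p$ such that $\Res(\sigma\theta)=\lambda(\sigma|_X)$ for all local sections $\sigma$ of $\oo_D(1)$. It exists by local duality. If $\eta\in S$ has image $w=\pi(a)$, then $\xi=\eta-a\theta$ is a regular germ of $\omega_D(-1)$. Let $g$ and $z_2$ be as in Lemma \ref{branch} and its proof. We trivialize $\oo_D(1)$ at $p$, and we compute orders of differentials with respect to $dt$. Since $\Res(gx\xi)=0$ for all $x\in\CC[[t]]$, we have $\ord(g\xi)\geq0$. The element $z_2^{39}g$ has value at most $90$, so it is not zero in $R$. Hence some multiple of $z_2^{39}g\theta$ by an element of $A$ has a non-zero residue, which can only come from the chosen branch. As $\ord z_2^{39}=78$, we get $\ord(g\theta)\leq-79$. Thus $\ord(\xi/\theta)\geq79$, which is (a). In particular, by Lemma \ref{branch}(b),
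\begin{equation}\label{ordw}
\ord(\eta_w/\theta)=v(w)\leq9\qquad\text{for }0\neq w\in W',
\end{equation}
and the map $w\mapsto\eta_w$ is injective.

To prove (b), take a general $\eta\in S$, and let $\Theta$ be the moving part of its divisor on the normalization of $E$. It is supported at smooth points of $D$, where $\eta$ is regular and vanishes along $\Theta$. So multiplication by $\eta$ gives a map
$$H^0\oo_D(\Theta)\to S\to W'.$$
By the claim, a function in the kernel vanishes on $E$. It is constant on $B$ and zero at $p$, so the map is injective. Again by the claim, multiplication by a general element of $U$ embeds $H^0\omega_D(-1)$ in $H^0\omega_D(-\Theta)$. Riemann--Roch now gives
$$r\geq h^0\oo_D(\Theta)=\deg\Theta+1-h^0\omega_D+h^0\omega_D(-\Theta)\geq\deg\Theta+1-\Delta.$$
By \eqref{rDelta}, $\deg\Theta\leq r+\Delta-1\leq2r$.
\end{proof}

We can now reach the contradiction.

\begin{thm}\label{degree}
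Every curve in $\PP^{84}$ containing $X$ has degree at least $92$.
\end{thm}
\begin{proof}
If not, we are in the situation above. By Lemma \ref{orders}, the values $v_1<\dots<v_r$ of the non-zero elements of $W'$ lie in $\{0,2,4,6,8,9\}$. Thus $v_1,\dots,v_{r-2}$ are even, and $v_{r-2}-v_1\geq2(r-3)$. Choose $w_1,w_2,w_3\in W'$ of values $v_{r-2},v_{r-1},v_r$.

By \eqref{ordw}, the net spanned by the $\eta_{w_i}$ has a base point of multiplicity at least $2(r-3)$ inside the moving system of Lemma \ref{gale}(b). So its own moving part has degree at most $2r-2(r-3)=6$. Hence there is a non-zero ternary sextic $P$ with $P(\eta_{w_1},\eta_{w_2},\eta_{w_3})=0$.

Lift each $w_i$ to $a_i\in A$. By Lemma \ref{gale}(a), $\ord P(a_1,a_2,a_3)\geq79$. By Lemma \ref{branch}(c), $P(w_1,w_2,w_3)$ has value at least $79$. Now regard the $w_i$ as sections of $N$. Then $P(w_1,w_2,w_3)$ is a binary form of degree $78$ which vanishes to order at least $79$ at $p$. So it is zero, contradicting Lemma \ref{nosextic}.
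\end{proof}

\begin{cor}\label{lower}
If $d\geq184$, then $\rk(F),\rk(G)\geq92(d-92)$.
\end{cor}
\begin{proof}
Assume that $F$ has a decomposition whose set of points $Z$ has fewer than $92(d-92)$ elements. Let $V$ be the scheme given by Lemma \ref{lowdeg} with $\delta=92$. If $f$ is an equation of $Z$ of degree $j\leq d-2$, then $F$ kills $f\cdot\Sym^{d-j}U$. This means that $\lambda(f\,U^{d-j})=0$. By Lemma \ref{values}, $U^{d-j}=R$, so $f$ vanishes on $X$. Hence $X\subset V$.

Since $V$ is reduced, while $X$ is non-reduced and supported at one point, $X$ lies on the one-dimensional part of $V$. This is a curve of degree at most $91$, against Theorem \ref{degree}. The points $p$ and $q$ play the same role in the construction, so the bound also holds for $G$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{mainthm}]
For (i), by Remark \ref{span} we may assume $n=m=84$. By Corollary \ref{lower} and Proposition \ref{upper}, the forms of Notation \ref{forms} satisfy
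$$\rk(F)+\rk(G)-\rk(F+G)\geq184(d-92)-(183d-7)=d-16921.$$
Part (ii) is contained in Proposition \ref{three}.
\end{proof}

\end{document}
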